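\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Var}{\mathbb V\mathrm{ar}}
\newcommand{\X}{\mathcal X}
\newcommand{\Po}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\dk}{d_{\mathrm K}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

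\title{\bf Sharp limit theorems for the components of random geometric graphs in the dense limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take $n$ independent points, or a Poisson number of them, from a positive continuous density on a compact connected Lipschitz domain in $\R^d$, $d\ge2$. Join the pairs at distance at most $r_n$. Let $K_n$ count the components and $R_n$ the vertices outside the largest one. Suppose that both $nr_n^d$ and the mean number $I_n$ of isolated vertices diverge. We show that $K_n$ and $R_n$ have variance asymptotic to $I_n$ and that, once standardized, their Kolmogorov distance from the normal law is asymptotic to $2/(3\sqrt{2\pi I_n})$. This settles the planar binomial case left open by Penrose and Yang, and gives the exact rate of convergence in their central limit theorems. We also show that the generating function of $K_n-1$ has no zeros in a disc of radius $\exp(\delta nr_n^d)$. This yields a Poisson large deviation principle, and shows that the graph is connected with probability $\exp(-(1+o(1))I_n)$. For $R_n$ the same principle holds if $I_n\ll\log n$. If $I_n\gg\log n$ and the boundary is $C^1$, the upper tail of $R_n$ is instead of surface order, and we find the constant.
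\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

For finite $\X\subset\R^d$ and $r>0$, the geometric graph $G(\X,r)$ joins two points of $\X$ whenever their distance is at most $r$. Let $\X_n$ be a sample of $n$ independent points from a compact region $A\subset\R^d$, $d\ge2$. Let $\Po_n$ be such a sample with a Poisson size of mean $n$. We write $K_n$ for the number of components of $G(\X_n,r_n)$, and $R_n$ for the number of its vertices outside a largest component. The corresponding quantities for $\Po_n$ are $K'_n$ and $R'_n$, taken to be $1$ and $0$ if $\Po_n$ is empty. The monograph \cite{Pen03} treats these variables at bounded mean degree. Our subject is the range from there up to the connectivity threshold.

Suppose first that the points are uniform in $A$. Write $\lambda$ for Lebesgue measure, $\theta_d$ for the volume of the unit ball and $|\partial A|$ for the surface area of $A$. The range in question, called the \emph{mildly dense regime} by Penrose and Yang \cite{PY}, is
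\begin{equation}\label{e:mild}
nr_n^d\to\infty,\qquad
\frac{n\theta_dr_n^d}{\lambda(A)}-\Big(2-\frac2d\Big)\big(\log n-{\bf1}_{\{d\ge3\}}\log\log n\big)\to-\infty .
\end{equation}
Put
\[
\mu_n:=ne^{-n\theta_dr_n^d/\lambda(A)}+{\bf1}_{\{d\ge3\}}\theta_{d-1}^{-1}|\partial A|r_n^{1-d}e^{-n\theta_dr_n^d/(2\lambda(A))}.
\]
The main result of \cite{PY} applies when $A$ is a connected domain with $C^2$ boundary, or the unit square. It says that under \eqref{e:mild} all four variables, divided by $\mu_n$, tend to $1$ in $L^1$. It also gives variance asymptotics and a central limit theorem, except for $K_n$ and $R_n$ in the plane. The error bound for the normal approximation in \cite{PY} contains the term $(nr_n^d)^{(1-d)/3}$ for Poisson input and $(nr_n^d)^{(2-d)/3}$ for binomial input. Since $nr_n^d=O(\log n)$, it never decays faster than a power of $\log n$.

We remove the restriction on the dimension and determine the error exactly. We also go beyond the Gaussian scale. Let $J(x):=x\log x-x+1$ for $x\ge0$, and $J(x):=\infty$ for $x<0$.

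\begin{theorem}[Basic results for uniform samples]\label{t:basic}
Let $d\ge2$. Let the points be uniform in a compact connected domain $A$ with $C^2$ boundary, or in $A=[0,1]^2$, and assume \eqref{e:mild}.

(a) If $\xi_n$ is any of $K_n-1$, $R_n$, $K'_n-1$, $R'_n$, then $\Var[\xi_n]\sim\mu_n$ and
\[
\lim_{n\to\infty}\sqrt{\mu_n}\;\sup_{y\in\R}\Big|\PP\Big[\frac{\xi_n-\E[\xi_n]}{\sqrt{\Var[\xi_n]}}\le y\Big]-\PP[N(0,1)\le y]\Big|=\frac{2}{3\sqrt{2\pi}} .
\]

(b) Both $K_n/\mu_n$ and $K'_n/\mu_n$ satisfy a large deviation principle (LDP) with speed $\mu_n$ and rate function $J$. For either input the graph is connected with probability $\exp(-(1+o(1))\mu_n)$.
\end{theorem}

Section \ref{s:results} contains finer statements, valid for Lipschitz domains and non-uniform densities. It also describes the large deviations of $R_n$, which can be quite unlike those of $K_n$.

Apart from \cite{PY}, the closest earlier work concerns components of a fixed order $k$. Building on the compression phenomenon found by Alexander \cite{Ale}, Penrose and Yang \cite{PYk} proved Poisson and normal approximations for their number. Hirsch and Owada \cite{HO} recently proved an LDP for this number when $k\geq 2$, for homogeneous Poisson input on a torus. These counts have a finite range of dependence, whereas $K_n$ and $R_n$ do not. The window in which the graph becomes connected is analysed in \cite{PYc}. At bounded mean degree, local limit theorems are given in \cite{PP11} and surface order bounds for the largest component in \cite{PP96}. In that regime Lo and Xia \cite{LX} gave a rate of normal approximation for the largest component which has a logarithmic factor.

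In \cite{PY} the non-singleton components are treated as an error term. Their share of the variance is of order $(nr_n^d)^{1-d}$, so for Theorem \ref{t:basic} they have to be kept. We do this by a cluster expansion. An index of notation is given in the appendix.

\section{Statement of results}\label{s:results}

Write $B(x,s)$ for the closed Euclidean ball. The following is assumed throughout.

\begin{assumption}\label{a:A}
We have $d\ge2$, and $A\subset\R^d$ is non-empty, compact and connected. There are $M,s_0>0$ such that for each $x\in A$, in suitable orthonormal coordinates,
\[
A\cap B(x,s_0)=E\cap B(x,s_0),\qquad E=\{(y',y_d):y_d\ge\phi(y')\},
\]
for some $M$-Lipschitz $\phi:\R^{d-1}\to\R$. The points have a law $\nu$ on $A$ whose density $f$ is continuous and strictly positive on $A$.
\end{assumption}

This includes the domains of \cite{PY} and all convex bodies. Put $f_0:=\min_Af$, $f_1:=\min_{\partial A}f$ and $f_{\max}:=\max_Af$. We abbreviate $r:=r_n$ and $\La:=nr_n^d$. The mean number of isolated vertices of $G(\Po_n,r)$ is
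\[
I_n:=n\int_Ae^{-n\nu(B(x,r))}\nu(dx).
\]
We always assume that
\begin{equation}\label{e:regime}
\La\to\infty,\qquad \liminf_{n\to\infty}I_n>0 .
\end{equation}
Let $Z_t$ be a Poisson variable of mean $t$. Let $\Phi$ and $\varphi$ be the standard normal distribution function and density, and $\dk$ and $\dtv$ the Kolmogorov and total variation distances. Given $\xi_n$, put $m_n:=\E[\xi_n]$ and $\sigma_n^2:=\Var[\xi_n]$. The letters $c,C$ denote positive constants, independent of $n$, which may vary from line to line. All estimates are asserted for $n$ large.

\subsection{Moments and normal approximation}

\begin{theorem}[Exact rate in the central limit theorem]\label{t:CLT}
Let $\xi_n$ be any of $K_n-1$, $R_n$, $K'_n-1$, $R'_n$. Then
\begin{equation}\label{e:mom}
c\La^{1-d}\le m_n/I_n-1\le C\La^{1-d},\qquad c\La^{1-d}\le \sigma_n^2/I_n-1\le C\La^{1-d}.
\end{equation}
If $I_n\to\infty$, then also
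\begin{align}
\dk\Big(\frac{\xi_n-m_n}{\sigma_n},N(0,1)\Big)&=\frac{2}{3\sqrt{2\pi I_n}}\big(1+O(\La^{1-d}+I_n^{-1/2})\big);\label{e:BE}\\
\dk\Big(\frac{\xi_n-m_n}{\sqrt{I_n}},N(0,1)\Big)&=\Theta(\La^{1-d}+I_n^{-1/2});\label{e:BE2}\\
\sup_{k\in\Z}\Big|\PP[\xi_n=k]-\frac1{\sigma_n}\varphi\Big(\frac{k-m_n}{\sigma_n}\Big)\Big|&=O(I_n^{-1}).\label{e:LLT}
\end{align}
\end{theorem}

The normalization in \eqref{e:BE2} is that of \cite{PY}. Thus the exponents $(1-d)/3$ and $(2-d)/3$ there can both be replaced by $1-d$, and no further improvement is possible.

\subsection{Poisson approximation and large deviations}

\begin{theorem}[The law of the component count]\label{t:K}
Let $\xi_n$ be $K_n-1$ or $K'_n-1$. There is $\delta>0$ with the following properties.

(a) Uniformly over complex $z$ with $|z|\le e^{\delta\La}$,
\[
\E[z^{\xi_n}]=\exp\big(m_n(z-1)+O(e^{-2\delta\La}m_n|z-1|^2)\big).
\]

(b) Uniformly over integers $0\le k\le e^{\delta\La}m_n$,
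\[
\log\frac{\PP[\xi_n=k]}{\PP[Z_{m_n}=k]}=O\Big(e^{-2\delta\La}\,\frac{k+(k-m_n)^2}{m_n}\Big).
\]

(c) We have $\dtv(\xi_n,Z_{m_n})=O(e^{-\delta\La})$. The graph is connected with probability $\exp(-I_n(1+O(\La^{1-d})))$. If $I_n\to\infty$, then $\xi_n/I_n$ satisfies an LDP with speed $I_n$ and rate function $J$.
\end{theorem}

\begin{theorem}[Large deviations for the giant component]\label{t:R}
Let $\xi_n$ be $R_n$ or $R'_n$, and suppose $I_n\to\infty$.

(a) If $0<a<1$, then $\log\PP[\xi_n\le aI_n]\sim-J(a)I_n$.

(b) If $I_n/\log n\to0$, then $\xi_n/I_n$ satisfies an LDP with speed $I_n$ and rate function $J$.

(c) If $I_n/\log n\to\infty$ and $\partial A$ is $C^1$, then for $a>1$,
\[
\log\PP[\xi_n\ge aI_n]\sim-c_*\La^{1/d}\big((a-1)I_n\big)^{1-1/d},\qquad c_*:=d\big(\theta_d\min(f_0,f_1/2)\big)^{1/d}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item In the setting of Theorem \ref{t:basic} one has $I_n\sim\mu_n\to\infty$, by \cite[Theorem 1.1 and Section 4.3]{PY}. So Theorem \ref{t:basic} follows from Theorems \ref{t:CLT} and \ref{t:K}.
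\item Theorem \ref{t:K} covers the critical window $I_n=\Theta(1)$. There its total variation bound is a negative power of $n$. The bound in \cite{PY}, for approximation by $Z_{I_n}$, is $O((\log n)^{1-d})$.
\item In Theorem \ref{t:R}(c) the excess vertices are produced most cheaply by cutting off one droplet, as in the Wulff construction for percolation \cite{Cerf}. We do not determine the upper tail of $R_n$ when $I_n=\Theta(\log n)$, nor the analogue of (c) for non-smooth boundaries.
\end{enumerate}
\end{remark}

\subsection{Overview of proofs}

In Section \ref{s:prelim} we cut $A$ into cells of diameter at most $r/5$ and group the empty cells into clusters, called voids. We show that the component count is essentially additive over voids. The argument uses the cycle space of a graph, an idea taken from Tim\'ar \cite{Tim}. Section \ref{s:local} estimates components of diameter $O(r)$. It follows the division into small and medium components in \cite{PYc,PY}, with volume bounds suited to Lipschitz domains.

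In Section \ref{s:gf} we write the joint generating function of the statistic and the sample size as a polymer partition function \cite{KP,Dob}. We pass to binomial input by a saddle point argument, in the spirit of \cite{JS}. Section \ref{s:proofs} deduces the theorems. The Fourier methods used there are those of Esseen \cite{Ess} and of mod-Poisson convergence \cite{FMN}.

\section{Preliminaries}\label{s:prelim}

\subsection{Geometrical tools}

For $S\subset\R^d$ put $S^s:=\{y:\dist(y,S)\le s\}$. In the coordinates of Assumption \ref{a:A}, the cone $\mathsf C:=\{u:u_d\ge M\|u'\|\}$ satisfies $x+\mathsf C\subset E$ for $x\in E$. Hence $cs^d\le\nu(B(x,s))\le Cs^d$ for $x\in A$ and $s\le s_0$. In particular \eqref{e:regime} forces $\La=O(\log n)$.

\begin{lemma}\label{l:two}
There is $c_1>0$ such that if $s\le s_0/2$ and $x,y\in A$ with $\|x-y\|\le s_0/2$, then, after exchanging $x$ and $y$ if necessary,
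\[
\lambda(A\cap B(y,s)\setminus B(x,s))\ge c_1s^{d-1}\min(\|x-y\|,s).
\]
\end{lemma}
\begin{proof}
Write $y-x=he$ with $h\ge0$ and $\|e\|=1$. For some $c_0=c_0(d,M)\in(0,1/2)$, at least half of the unit vectors $u\in\mathsf C$, by surface measure, satisfy $|u\cdot e|\ge c_0$. After an exchange, at least a quarter satisfy $u\cdot e\ge c_0$. For these $u$ and $t\geq0$ we have $\|y+tu-x\|\ge t+c_0h$. So $y+tu$ lies in the set to be measured whenever $s-c_0\min(h,s)<t\le s$.
\end{proof}

\begin{lemma}\label{l:moat}
Let $0<\eps<1<\rho$. There is $\delta>0$ such that for all small $s$ and all compact $S\subset A$ with $\eps s\le\diam S\le\rho s$, some $x\in A$ with $\dist(x,S)\le Cs$ satisfies
\[
\nu(S^s\setminus S)\ge\nu(B(x,s))+\delta s^d .
\]
\end{lemma}
\begin{proof}
Both sets lie in a ball of radius $O(s)$, and $f$ is uniformly continuous and bounded below. So it suffices to prove the inequality with $\lambda(A\cap\cdot)$ in place of $\nu$.

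If $\lambda(S)\le c_1\eps s^d/2$, apply Lemma \ref{l:two} to two points of $S$ at distance at least $\eps s$. Assume then that $\lambda(S)>c_1\eps s^d/2$. If $S^s\subset A$, the Brunn--Minkowski inequality gives $\lambda(S^s)\ge\lambda(S)+\theta_ds^d+cs^d$, and any $x\in S$ will do.

Otherwise, use the coordinates of Assumption \ref{a:A} at a point of $S$. The projection $S'$ of $S$ to $\R^{d-1}$ has measure at least $cs^{d-1}$. Let $x'$ minimize $\phi$ on $S'$, put $x:=(x',\phi(x'))$, and choose $\tilde x\in S$ vertically above $x$. Since $S^s\not\subset E$, we have $\|\tilde x-x\|\le(1+M)(\rho+1)s$. We compare $E\cap S^s\setminus S$ with $E\cap B(x,s)$ on the vertical line over each $y'\in\R^{d-1}$.

If $y'\notin S'$, the first section contains the translate of the second by $\tilde x-x$. If $y'\in S'$, the first section contains a segment of length $s$ above the highest point of $S$ on the line. The second then has length at most $((s^2-\|y'-x'\|^2)^+)^{1/2}$, because $\phi(y')\ge\phi(x')$. At least half of $S'$ is at distance $cs$ or more from $x'$, so integration over $y'$ gives a gain of order $s^d$.
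\end{proof}

The next lemma is needed only for Theorem \ref{t:R}(c). Its proof is the standard localization argument for best Sobolev constants; compare \cite{Che}.

\begin{lemma}\label{l:sharpiso}
If $\partial A$ is $C^1$, then $\nu(S^s\setminus S)\ge(c_*-o(1))\,s\,\nu(S)^{1-1/d}$, uniformly over Borel $S\subset A$, as $s+\nu(S)\to0$.
\end{lemma}
\begin{proof}
Put $d':=d/(d-1)$ and fix $\eps>0$. The Sobolev inequality $d\theta_d^{1/d}\|g\|_{d'}\le\|\nabla g\|_1$ holds in $\R^d$. By reflection it holds in a half-space with $\theta_d/2$ in place of $\theta_d$. Each point of $A$ has a neighbourhood in which $f$ is nearly constant and $\partial A$, if present, is flattened by a map whose derivative is nearly an isometry. For Lipschitz $g$ supported in such a neighbourhood, $(1-\eps)c_*\|g\|_{L^{d'}(\nu)}\le\|\nabla g\|_{L^1(\nu)}$. A partition of unity gives the same for all Lipschitz $g$, with $C_\eps\|g\|_{L^1(\nu)}$ added on the right. Taking $g=(1-\dist(\cdot,S)/s)^+$ yields
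\[
(1-\eps)c_*\nu(S)^{1-1/d}\le(s^{-1}+C_\eps)\nu(S^s\setminus S)+C_\eps\nu(S).\qedhere
\]
\end{proof}

\subsection{Discretization}\label{ss:disc}

Let $V\subset A$ be a maximal set of points, called \emph{sites}, at mutual distances greater than $r/10$. Let $(Q_v)_{v\in V}$ be the associated Voronoi partition of $A$ into \emph{cells}. Then $A\cap B(v,r/20)\subset Q_v\subset B(v,r/10)$. So $|V|=\Theta(r^{-d})$, and there is a constant $\alpha\in(0,1]$ with
\begin{equation}\label{e:alpha}
8\alpha\La\le n\nu(Q_v)\le C\La,\qquad ne^{-\theta_df_{\max}\La}\le I_n\le ne^{-8\alpha\La}.
\end{equation}
Let $H:=G(V,2r)$. This graph has bounded degree. For $U\subset V$, let $U^{+j}$ be the set of sites within graph distance $j$ of $U$, and put $Q_U:=\bigcup_{v\in U}Q_v$.

Given a path in $A$, cut it into arcs of diameter at most $r/10$ and list the sites of the cells containing the cut points. This gives a walk in $H$, possibly with pauses, which we call a \emph{trace}. Points in consecutive cells of a trace are within $r/2$ of each other. As $A$ is path-connected, $H$ is connected. By Assumption \ref{a:A}, the ends of an edge of $H$ are joined by a path in $A$ of length $O(r)$. So they are joined by a trace of at most $p$ steps, for a constant $p\ge2$. Call a cycle of $H$ \emph{short} if its length is at most $p+1$.

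\begin{lemma}\label{l:iso}
For any set $F$ of edges, the components of $H-F$ with at most $|V|/2$ sites have at most $C|F|^{d/(d-1)}$ sites in total.
\end{lemma}
\begin{proof}
Let $U$ be such a component, and let $e_U$ be the number of edges of $H$ leaving it. The function $g=(1-40\dist(\cdot,Q_U)/r)^+$ equals $1$ on $Q_U$ and vanishes on $B(v,r/40)$ for $v\notin U$. Also $\|\nabla g\|_{L^1(A)}\le Cr^{d-1}e_U$. The Sobolev--Poincar\'e inequality for connected Lipschitz domains says that $\inf_{b\in\R}\|g-b\|_{L^{d/(d-1)}(A)}\le C\|\nabla g\|_{L^1(A)}$. It gives $|U|\le Ce_U^{d/(d-1)}$. Now use $\sum_Ue_U\le2|F|$.
\end{proof}

\begin{lemma}\label{l:cycles}
There is $c_2>0$ such that if $U\subset V$ and $|U|\le c_2r^{1-d}$, then the cycle space of $H$ over $\Z_2$ is spanned by the short cycles and the cycles avoiding $U$.
\end{lemma}
\begin{proof}
Modulo $2$, inserting a cut point changes a trace by at most a triangle. A fine triangulation of a homotopy shows that traces of homotopic loops differ by a sum of triangles. So traces define a linear map from $H_1(A;\Z_2)$ to the cycle space modulo short cycles. This map is onto, since each edge of a cycle can be replaced by a trace of at most $p$ steps.

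The set $A$ is a compact topological manifold with boundary. Hence its homology is finitely generated, and the inclusion of its interior is a homotopy equivalence \cite[Corollaries A.8, A.9 and Proposition 3.42]{Hat}. Fix polygonal loops $\sigma_1,\dots,\sigma_j$ in the interior which generate $H_1(A;\Z_2)$. Their translates by any $u$ in a fixed small ball also generate it. For a given $v$, the set of $u$ for which some $\sigma_i+u$ meets $Q_v$ has volume $O(r^{d-1})$. If $c_2$ is small, there is therefore a $u$ for which all the translates avoid $Q_U$. Their traces avoid $U$.
\end{proof}

\subsection{Voids}\label{ss:voids}

Fix a finite set $\X\subset A$ and write $G:=G(\X,r)$. Let $\cB$ be the set of sites whose cells contain no point of $\X$. Call an edge $uv$ of $H$ \emph{closed} if it has an end in $\cB^{+p}$ and no edge of $G$ joins $Q_u$ to $Q_v$. Let $F$ be the set of closed edges.

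The points in a cell form a clique of $G$. If $uv$ is not closed, then $Q_u$ and $Q_v$ are occupied and their points are connected in $G$, either directly or along a trace. Conversely, an edge of $G$ between different cells gives an edge of $H-F$. Thus \emph{the components of $H-F$ are the single sites of $\cB$ and the site sets of the components of $G$}.

Put $q:=2p+2$. A \emph{shape} is a non-empty $\ga\subset V$ such that $\bar\ga:=\ga^{+q}$ is connected in $H$. As $H$ has bounded degree, at most $C^k$ shapes of size $k$ contain a given site. A shape is a \emph{void} if $\cB\cap\ga^{+(2q+1)}=\ga$. The voids partition $\cB$, and the corresponding sets $\bar\ga$ are the components of $\cB^{+q}$. For a void $\ga$, let $F_\ga$ consist of the closed edges with an end in $\ga^{+p}$. These sets partition $F$. Any short cycle using an edge of $F_\ga$ lies in $\bar\ga$.

For a family $\Ga$ of shapes put $\|\Ga\|:=\sum_{\ga\in\Ga}|\ga|$. For a family of voids, put $F_\Ga:=\bigcup_{\ga\in\Ga}F_\ga$, let $k(\Ga)+1$ be the number of components of $H-F_\Ga$, and set
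\[
\kappa(\Ga):=(k(\Ga)-\|\Ga\|)^+\le C\|\Ga\| .
\]
The positive part matters only if $\X$ is empty. When $\Ga$ consists of all the voids, $\kappa(\Ga)+1$ is the number of components of $G$.

Call a shape \emph{tame} if $|\ga|\le L_*:=c_3r^{1-d}$. We take $c_3$ so small that, for tame $\ga$, Lemma \ref{l:cycles} applies to $\bar\ga$, and deleting all edges within $\bar\ga$ leaves a component with more than $|V|/2$ sites. Let $W^*_\ga$ be the complement of that component. Lemma \ref{l:iso} shows that this choice is possible and that $|W^*_\ga|\le C|\ga|^{d/(d-1)}$. The set $W^*_\ga\cup\bar\ga$ is connected.

For a tame void $\ga$, let $W_\ga\subset W^*_\ga$ be the complement of the largest component of $H-F_\ga$. A component of $H-F$, or the corresponding component of $G$, is \emph{attached} to $\ga$ if its sites lie in $W_\ga$ and include one in $\bar\ga$. Let $j_\ga$ be the number of components of $G$ attached to $\ga$, and let $R_\ga$ be their total order.

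\begin{lemma}\label{l:voids}
(a) If $\ga$ is a tame void and $\Ga$ is a family of other voids, then $k(\Ga\cup\{\ga\})=k(\Ga)+k(\{\ga\})$, and likewise for $\kappa$.

(b) No component is attached to two voids.

(c) If all voids are tame, at most one component of $H-F$ is unattached.

(d) For a tame void, $\min(j_\ga,1)\le\kappa(\{\ga\})\le j_\ga$.

(e) Every component of $G$ of Euclidean diameter at most $r$ has a site in $\bar\ga$ for some void $\ga$, to which it is attached if $\ga$ is tame.
\end{lemma}
\begin{proof}
(a) The number $k(\Ga)$ is the dimension over $\Z_2$ of the space of edge cuts of $H$ contained in $F_\Ga$. So it suffices to show that if $Y\subset F_\Ga\cup F_\ga$ is a cut, then so is $Y\cap F_\ga$. An edge set is a cut if and only if it meets every cycle in an even number of edges. For $Y\cap F_\ga$ this is clear for cycles not using $F_\ga$. A short cycle using $F_\ga$ avoids $F_\Ga$, so it meets $Y\cap F_\ga$ and $Y$ in the same edges. By Lemma \ref{l:cycles} these cycles suffice.

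(b) Suppose that a component is attached to $\ga$ and to $\ga'\neq\ga$. The set $\bar\ga'$ is connected in $H-F_\ga$ and meets $W_\ga$, so $\bar\ga'\subset W_\ga$. Likewise $\bar\ga\subset W_{\ga'}$. Take a site outside $W_\ga\cup W_{\ga'}$, and a shortest path from it to $\bar\ga\cup\bar\ga'$. The path uses no edge of $F_\ga\cup F_{\ga'}$, so it ends outside $W_\ga\cup W_{\ga'}$. This is a contradiction.

(c) Each of the $k(\{\ga\})$ components of $H-F_\ga$ in $W_\ga$ meets $\bar\ga$, and so contains a component attached to $\ga$. By (b), at least $\sum_\ga k(\{\ga\})$ components are attached. By (a), there are $1+\sum_\ga k(\{\ga\})$ in all.

(d) Apart from the single sites of $\ga$, there are $\kappa(\{\ga\})$ components of $H-F_\ga$ in $W_\ga$. Each meets $\bar\ga\setminus\ga$, whose cells are occupied, and so contains an attached component of $G$. Conversely, each attached component of $G$ lies in one of them.

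(e) The sites of the component form a clique of $H$, so they meet at most one set $\bar\ga$. There are edges leaving this clique, and all are closed, so they belong to a single $F_\ga$. The clique is thus a component of $H-F_\ga$ of bounded size.
\end{proof}

\subsection{Probabilistic tools}

Write $N:=|\Po_n|$ and $\pi_n:=\PP[N=n]=\Theta(n^{-1/2})$. Given $N=n$, the process $\Po_n$ has the law of $\X_n$. This has two consequences.
\begin{itemize}
\item[(P1)] Any event is at most $C\sqrt n$ times as likely for $\X_n$ as for $\Po_n$.
\item[(P2)] If $\nu(D)\le1/2$, the law of $\X_n\cap D$ has density at most $C$ with respect to that of $\Po_n\cap D$. Indeed, on configurations of $j$ points the density is $\PP[Z_{n(1-\nu(D))}=n-j]/\pi_n$.
\end{itemize}

We also need a form of the Koteck\'y--Preiss criterion \cite{KP}. We include the short inductive proof, which follows Dobrushin \cite{Dob}. Let $(D_\ga)_{\ga\in\cG}$ be finitely many non-empty subsets of a finite set $\mathcal V$. A \emph{polymer} is a non-empty $\Ga\subset\cG$ for which the intersection graph of $(D_\ga)_{\ga\in\Ga}$ is connected. Its support is $D_\Ga:=\bigcup_{\ga\in\Ga}D_\ga$. Given complex weights $\zeta_\Ga$, the \emph{partition function} $\Xi$ is the sum of $\prod_i\zeta_{\Ga_i}$ over all sets $\{\Ga_i\}$ of polymers with disjoint supports.

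\begin{lemma}\label{l:KP}
Let $0<b\le1$.

(a) If $\omega_\ga\ge0$ and $\sum_{\ga:v\in D_\ga}\omega_\ga e^{b|D_\ga|}\le b/2$ for all $v$, then $\sum_{\Ga:v\in D_\Ga}\prod_{\ga\in\Ga}\omega_\ga\le b/2$ for all $v$.

(b) If $\sum_{\Ga:v\in D_\Ga}|\zeta_\Ga|e^{b|D_\Ga|}\le b/2$ for all $v$, then $\Xi\ne0$, and $\log\Xi$ has a branch which is analytic in the weights and vanishes when they do. If $\Xi'$ is obtained by setting to zero the weights in a class $\mathcal A$ of polymers, then
\[
\Big|\log\Xi-\log\Xi'-\sum_{\Ga\in\mathcal A}\zeta_\Ga\Big|\le\sum_{\Ga\in\mathcal A}|\zeta_\Ga|(e^{b|D_\Ga|}-1).
\]
\end{lemma}
\begin{proof}
(a) Let $t_j(\ga)$ be the sum of $\prod\omega_{\ga'}$ over polymers which contain $\ga$ and whose members are all within $j$ steps of $\ga$. Then $t_0(\ga)=\omega_\ga$. Removing the root of a breadth-first spanning tree gives
$t_{j+1}(\ga)\le\omega_\ga\prod_{\ga':D_{\ga'}\cap D_\ga\ne\varnothing}(1+t_j(\ga'))$.
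By induction $t_j(\ga)\le\omega_\ga e^{b|D_\ga|}$. Sum this over $\ga$ with $v\in D_\ga$.

(b) Let $\Xi(U)$ be the partition function of the polymers supported in $U$. For $v\in U$,
\[
\Xi(U)=\Xi(U\setminus\{v\})+\sum_{\Ga:v\in D_\Ga\subset U}\zeta_\Ga\,\Xi(U\setminus D_\Ga).
\]
We claim that $\Xi(U)/\Xi(U\setminus\{v\})$ is within $b/2$ of $1$, so that its principal logarithm has modulus at most $b$. If this holds for smaller sets, then $|\Xi(U\setminus D_\Ga)/\Xi(U\setminus\{v\})|\le e^{b|D_\Ga|}$, and the claim for $U$ follows. Summing these logarithms defines $\log\Xi$. Moreover $\partial\log\Xi/\partial\zeta_\Ga=\Xi(\mathcal V\setminus D_\Ga)/\Xi$ is within $e^{b|D_\Ga|}-1$ of $1$. Integrate along the segment between the two systems of weights.
\end{proof}

\section{Components of small and medium diameter}\label{s:local}

In this section the input is $\Po_n$. Given $\eps\in(0,1)$, call a component \emph{small} if its Euclidean diameter is at most $\eps r$. Let $I_{n,k}$ be the mean number of small components of order $k$, so that $I_{n,1}=I_n$.

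\begin{lemma}[Small components]\label{l:small}
For each $t\ge1$ there is $\eps\in(0,1)$ such that
\[
c\La^{1-d}I_n\le I_{n,2}\le\sum_{k\ge2}t^kI_{n,k}\le C\La^{1-d}I_n .
\]
\end{lemma}
\begin{proof}
If $x,y$ realize the diameter of a component, its other points lie in $B(x,\|x-y\|)$. By the Mecke formula \cite{LP}, the sum is at most
\[
t^2n^2\iint_{\|x-y\|\le\eps r}\exp\big(tn\nu(B(x,\|x-y\|))-n\nu(B(x,r)\cup B(y,r))\big)\nu(dx)\nu(dy).
\]
Put $h=\|x-y\|$. By Lemma \ref{l:two}, the union has measure at least that of one of the two balls plus $c_1f_0r^{d-1}h$. For small $\eps$, we have $t\nu(B(x,h))\le c_1f_0r^{d-1}h/2$. The sum is then at most
\[
CnI_n\int_{\R^d}e^{-c_1f_0nr^{d-1}\|u\|/2}du=C'\La^{1-d}I_n .
\]
For the lower bound, keep only the pairs with $h\le r/\La$ in the Mecke formula for $I_{n,2}$. These satisfy $n\nu(B(y,r)\setminus B(x,r))\le C$, and $n\nu(B(x,r/\La))\ge c\La^{1-d}$.
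\end{proof}

Given also $\rho>1$, let $\mathscr M_v$ be the event that some union of components lies in $B(v,\rho r)$ and has diameter greater than $\eps r$. This occurs whenever the ball contains two components, or one that is not small.

\begin{lemma}[Medium components]\label{l:med}
There is $\delta_1=\delta_1(\eps,\rho)>0$ with $\sum_{v\in V}\PP[\mathscr M_v]\le e^{-\delta_1\La}I_n$.
\end{lemma}
\begin{proof}
Tile $\R^d$ by closed cubes of diameter $\eta r$, where $\eta<1/2$, and put $s:=(1-\eta)r$. Given a union of components as in $\mathscr M_v$, let $S$ be the part of $A$ covered by the cubes that meet it. Then $S^s\setminus S$ contains no point of $\Po_n$. For fixed $v$ and $\eta$, the set $S$ has boundedly many possible values. For each value, Lemma \ref{l:moat} gives $x\in A\cap B(v,Cr)$ with
\[
\nu(S^s\setminus S)\ge\nu(B(x,r))+2\delta_1r^d,
\]
provided that $\delta_1$ and $\eta$ are small enough. Also
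\[
e^{-n\nu(B(x,r))}\le C\La^{d-1}n\int_{B(x,r/\La)}e^{-n\nu(B(y,r))}\nu(dy).
\]
The balls $B(v,Cr)$ have bounded overlap, so the sum is $O(\La^{d-1}e^{-2\delta_1\La}I_n)$.
\end{proof}

\section{Asymptotics of generating functions}\label{s:gf}

Fix $\eps$ as in Lemma \ref{l:small} with $t=2$. Put $L_0:=\lceil(\theta_df_{\max}+2)/\alpha\rceil$, so that by \eqref{e:alpha},
\begin{equation}\label{e:L0}
ne^{-\alpha\La L_0}\le e^{-2\La}I_n .
\end{equation}
Let $\tau_0\in(0,1/4]$ be a small constant. We treat two cases together.

\medskip\noindent\emph{Case K.} Let $\cG$ consist of all shapes. Put $D_\ga:=\ga^{+(2q+1)}$, and if $\ga$ is not tame, add to $D_\ga$ an extra symbol $*$, the same for all such $\ga$. Set
\[
\xi(\Ga):=\kappa(\Ga),\quad\tau:=\tau_0,\quad\Omega(t):=\{z\in\mathbb C:|z|<e^{t\La}\},\quad T(z):=\sum_{k\ge1}I_{n,k}(z-1).
\]

\noindent\emph{Case R.} Given an integer $L\in[L_0,L_*]$, let $\cG$ consist of the shapes of size at most $L$. Put $D_\ga:=(W^*_\ga\cup\bar\ga)^{+(q+1)}$, and set
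\begin{gather*}
\xi(\Ga):=\sum_{\ga\in\Ga}R_\ga,\qquad\tau:=\tau_L:=\tau_0L^{-1/(d-1)},\\
\Omega(t):=\{z\in\mathbb C:|z|<1+t,\ |z-1|<t\La\},\qquad T(z):=\sum_{k\ge1}I_{n,k}(z^k-1).
\end{gather*}

In both cases $\tau|D_\ga|\le C\tau_0|\ga|$ for $\ga\in\cG$. Also, each $v\in V\cup\{*\}$ lies in $D_\ga$ for at most $C^k$ shapes of size $k$. For $v=*$ this holds because $|V|\le2^{L_*}$. Let $\hat\xi$ be the value of $\xi$ on the family of all voids in $\cG$. In Case K it is the component count minus one. In Case R we also denote it by $R^{(L)}$. No constant below depends on $L$.

\begin{proposition}\label{p:main}
There are $\tau_0,\beta>0$ such that for Poisson input, in both cases,
\[
\E[z^{\hat\xi}]=\exp(T(z)+\psi(z)),\qquad z\in\Omega(\tau/4).
\]
Here $\psi$ is analytic, $\psi(1)=0$, and $|\psi^{(j)}|\le Ce^{-\beta\La}I_n$ for $0\le j\le3$. The same holds for binomial input, provided in Case R that $L=O(\log n)$.
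\end{proposition}

\subsection{Poisson input}

Let $z\in\Omega(\tau)$ and $w=e^u$, where $u\in\mathbb C$ and $|u|<\sqrt\tau$. Write $N(S):=|\Po_n\cap S|$ and
\[
\chi_v:=w^{N(Q_v)}e^{-(w-1)n\nu(Q_v)},\qquad\chi_*:=1 .
\]
These variables are independent with mean $1$. For $\Ga\subset\cG$ put
\[
\Delta_\Ga:=\sum_{\Ga'\subset\Ga}(-1)^{|\Ga\setminus\Ga'|}z^{\xi(\Ga')}
\]
if every member of $\Ga$ is a void, and $\Delta_\Ga:=0$ otherwise. By M\"obius inversion, $z^{\hat\xi}=\sum_\Ga\Delta_\Ga$.

The variable $\Delta_\Ga$ is determined by the points in the cells of $D_\Ga$. If $D_\Ga\cap D_{\Ga'}=\varnothing$, then $\Delta_{\Ga\cup\Ga'}=\Delta_\Ga\Delta_{\Ga'}$. In Case K this follows from Lemma \ref{l:voids}(a), since the symbol $*$ forces one of the two families to be tame. Similarly, $\Delta_\Ga=\prod_{\ga\in\Ga}(z^{\xi(\{\ga\})}-1)$ for any family of tame voids. Splitting each $\Ga$ into polymers and using independence, we see that
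\begin{equation}\label{e:Xi}
\Xi(z,u):=e^{-n(w-1)}\E[z^{\hat\xi}w^N]
\end{equation}
is the partition function with weights $\zeta_\Ga:=\E[\Delta_\Ga\prod_{v\in D_\Ga}\chi_v]$.

\begin{lemma}\label{l:weights}
If $\tau_0$ is small and $b:=\tau e^{-\alpha\La}$, then for every $v\in V\cup\{*\}$,
\[
\sum_{\Ga:v\in D_\Ga}|\zeta_\Ga|e^{b|D_\Ga|+\alpha\La\|\Ga\|}\le b/2 ,
\]
where the sum is over polymers.
\end{lemma}
\begin{proof}
Let $\E'$ refer to the intensity measure $|w|n\nu$. We have $1/2\le|w|\le2$ and $|w|-\mathrm{Re}\,w\le\tau$, so $|\zeta_\Ga|\le e^{C\tau\La|D_\Ga|}\E'|\Delta_\Ga|$. If $\Delta_\Ga\ne0$, the members of $\Ga$ are disjoint and their cells are empty. Under $\E'$ this has probability at most $e^{-4\alpha\La\|\Ga\|}$.

In Case K we have $|\Delta_\Ga|\le2^{|\Ga|}e^{C\tau\La\|\Ga\|}$. In Case R we use $|z^k-1|\le k\tau\La(1+\tau)^k$. By Lemma \ref{l:voids}(b), different $R_\ga$ count different points. So $\sum_\ga R_\ga\le N(Q_{D_\Ga})$, and $\prod_\ga R_\ga$ is at most the number of tuples of distinct points $x_\ga\in\Po_n\cap Q_{D_\ga}$. Condition on the emptiness event and apply the Mecke formula. In both cases we obtain
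\[
|\zeta_\Ga|\le\prod_{\ga\in\Ga}C\tau\La^2|D_\ga|\,e^{C\tau\La|D_\ga|-4\alpha\La|\ga|}\le\prod_{\ga\in\Ga}\tau e^{-3\alpha\La|\ga|},
\]
where the last step uses $\tau|D_\ga|\le C\tau_0|\ga|$ and $|D_\ga|\le C|\ga|^2$. Now apply Lemma \ref{l:KP}(a) with $\omega_\ga=\tau e^{-2\alpha\La|\ga|+b|D_\ga|}$. Its hypothesis holds because $b|D_\ga|\le|\ga|$ and $\tau\sum_{k\ge1}(Ce^{-2\alpha\La})^k\le b/2$.
\end{proof}

By Lemma \ref{l:KP}(b), the function $\Psi:=\log\Xi$ is analytic for $z\in\Omega(\tau)$ and $|u|<\sqrt\tau$, and $\Psi(1,u)=0$. Summing over $v$ in Lemma \ref{l:weights} gives
\begin{equation}\label{e:tail}
\sum_{\Ga:\|\Ga\|\ge\ell}|\zeta_\Ga|e^{b|D_\Ga|}\le ne^{-\alpha\La\ell},\qquad\ell\ge1.
\end{equation}

\begin{lemma}\label{l:Psi}
There are $\beta\in(0,\alpha/2]$ and $\tau_0>0$ such that in Case K, and in Case R with $L=L_0$,
\[
|\Psi(z,u)|\le e^{\beta\La}I_n,\qquad|\Psi(z,0)-T(z)|\le e^{-\beta\La}I_n .
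\]
\end{lemma}
\begin{proof}
We use Lemma \ref{l:KP}(b) with $\Xi'=1$. By \eqref{e:L0} and \eqref{e:tail}, we need only consider polymers with $\|\Ga\|\le L_0$. Each site is in the support of boundedly many of them. Fix $\rho\ge2$ such that for any such $\Ga$ and any $v\in D_\Ga$, the ball $B(v,\rho r)$ contains the cells of $D_\Ga$ and of every $W^*_\ga$, $\ga\in\Ga$. Put $\beta:=\min(\alpha,\delta_1(\eps,\rho))/2$.

With $N_v:=N(B(v,\rho r))$, the integrand defining $\zeta_\Ga$ is bounded in modulus by
\[
Y_v:=C\exp\big(\sqrt{\tau_0}\,(2N_v+C\La)\big).
\]
Since $\E[e^{2N_v}]\le e^{C\La}$, there is $C_1$, independent of $\tau_0$, with $\E[Y_v;N_v>C_1\La]\le e^{-\alpha\La L_0}$. Hence for small $\tau_0$ and every event $\mathscr E$,
\begin{equation}\label{e:Y}
\E[Y_v;\mathscr E]\le e^{\beta\La/2}\PP[\mathscr E]+e^{-\alpha\La L_0}.
\end{equation}
By \eqref{e:L0}, the last term is negligible even after summation over $v$.

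If $\Delta_\Ga\ne0$, then $B(v,\rho r)$ contains at least $|\Ga|$ components, by Lemma \ref{l:voids}(b),(d). So Lemmas \ref{l:small} and \ref{l:med}, with \eqref{e:Y}, give
\[
\sum_{\|\Ga\|\le L_0}|\zeta_\Ga|\le Ce^{\beta\La/2}I_n,\qquad
\sum_{\|\Ga\|\le L_0,\ |\Ga|\ge2}|\zeta_\Ga|\le Ce^{-3\beta\La/2}I_n .
\]
For these polymers $e^{b|D_\Ga|}-1\le Ce^{-2\beta\La}$. This proves the first assertion, and shows that
\[
\Psi(z,0)=\E\sum_{|\ga|\le L_0}\Delta_{\{\ga\}}+O(e^{-3\beta\La/2}I_n).
\]

Now $T(z)$ is the expectation of a sum over small components $\cC$, with terms $z-1$ in Case K and $z^{|\cC|}-1$ in Case R. We compare the two sums. If a void has no attached component of the graph, its term is zero. If it has exactly one, and that one is small, their terms agree by Lemma \ref{l:voids}(d). By Lemma \ref{l:voids}(e), each remaining term of either sum can be charged to a site $v$ for which either $\mathscr M_v$ occurs, or $v\in\bar\ga$ for a void with $|\ga|>L_0$. Each site receives boundedly many terms, each of modulus at most $Y_v$. The second event has probability at most $\sum_{k>L_0}C^ke^{-8\alpha\La k}\le e^{-\alpha\La L_0}$. By \eqref{e:Y}, \eqref{e:L0} and Lemma \ref{l:med}, the two expectations differ by $O(e^{-3\beta\La/2}I_n)$.
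\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main} for Poisson input]
Put $\psi(z):=\Psi(z,0)-T(z)$. In the cases covered by Lemma \ref{l:Psi}, apply Cauchy's estimates.

For general $L$, let $\Psi_\ell$ denote $\Psi$ in Case R with $L=\ell$. By Lemma \ref{l:KP}(b) and \eqref{e:tail}, we have $|\Psi_\ell-\Psi_{\ell-1}|\le ne^{-\alpha\La\ell}$ on the domain of $\Psi_\ell$. For $\ell\le L$, that domain contains the polydisc of radius $\tau_\ell/2\ge\tau_0/(2\ell)$ about each point of
\[
\mathcal O:=\Omega(\tau/2)\times\{|u|<\tfrac34\sqrt\tau\}.
\]
So on $\mathcal O$ all derivatives of $\Psi_L-\Psi_{L_0}$ of order at most $4$ are bounded by
\[
C\sum_{\ell>L_0}\ell^4ne^{-\alpha\La\ell}\le e^{-\La}I_n.\qedhere
\]
\end{proof}

The proof also shows that in all cases, $\Psi$ and its derivatives of order at most $4$ are bounded on $\mathcal O$ by $b_n:=Ce^{\beta\La}I_n$. By \eqref{e:alpha}, $b_n\le ne^{-7\alpha\La}$.

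\subsection{Binomial input}

\begin{lemma}\label{l:far}
Let $\tau_0$ be small and $0<\tau'\le\tau$. Suppose $|z|\le e^{\tau'\La}$ in Case K, or $|z|\le1+\tau'$ in Case R. Let $w=\varrho e^{is}$ with $1/2\le\varrho\le2$ and $\sqrt{\tau'}/4\le|s|\le\pi$. Then for Poisson input,
\[
|\E[z^{\hat\xi}w^N]|\le e^{n(\varrho-1)-c\tau'n}.
\]
\end{lemma}
\begin{proof}
The left side equals $e^{n(\varrho-1)}|\E'[z^{\hat\xi}e^{isN}]|$, where $\E'$ refers to the intensity $\varrho n\nu$. Condition on $\cB$. The occupied cells are then independent, with Poisson counts conditioned to be positive. Put $D_\ga:=\ga$ for shapes outside $\cG$, and let $D$ be the union of $D_\ga$ over all voids. Given $\cB$, the variable $\hat\xi$ depends only on the cells of $D$.

A cell outside $D$ with Poisson parameter $y$ contributes the factor
\[
\frac{|\exp(ye^{is})-1|}{e^y-1}\le e^{-y(1-\cos s)/2}\le e^{-c\tau'\La}.
\]
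Here we used $e^x-1=2e^{x/2}\sinh(x/2)$ and $|\sinh x|\le\sinh|x|$. The conditional mean of $|z|^{\hat\xi}$ is at most $e^{C\tau'\La|D|}$, since $\hat\xi\le C|\cB|$ in Case K and $\hat\xi\le N(Q_D)$ in Case R. Therefore
\begin{align*}
|\E'[z^{\hat\xi}e^{isN}]|&\le e^{-c\tau'\La|V|}\,\E'\prod_{\text{voids }\ga}e^{C\tau'\La|D_\ga|}\\
&\le\exp\Big(-c\tau'\La|V|+\sum_{\text{shapes }\ga}e^{-4\alpha\La|\ga|}\big(e^{C\tau'\La|D_\ga|}-1\big)\Big).
\end{align*}
In the second step we expanded the product and used the disjointness of voids. The last sum is at most $\tau'|V|$ for small $\tau_0$, and $\La|V|\ge cn$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main} for binomial input]
Now $\tau\ge c/\log n$. Let $z\in\Omega(\tau/2)$, and put
\[
h(u):=n(e^u-1-u)+\Psi(z,u).
\]
On $\mathcal O$ we have $|\Psi|+|\Psi_u|\le b_n\tau\La=o(\tau n)$. In Case K this is because $\tau\La\to\infty$. In Case R it follows from $\Psi(1,u)=0$ and $|z-1|<\tau\La/2$. Hence $u\mapsto\log(1-\Psi_u(z,u)/n)$ is a contraction of $\{|u|\le\tau\}$. Its fixed point $u_0=u_0(z)$ is analytic in $z$, and
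\[
h'(u_0)=0,\qquad u_0=O(b_n/n),\qquad u_0=o(\tau),\qquad h(u_0)=o(\tau n).
\]

Let $g_n(z)$ be the generating function of $\hat\xi$ for binomial input. Extracting the coefficient of $w^n$ gives
\[
2\pi\,\pi_n\,g_n(z)=\int_{-\pi}^\pi\E[z^{\hat\xi}w^N]\,w^{-n}\,ds,\qquad w=e^{u_0+is},
\]
where the expectation is for Poisson input. By Lemma \ref{l:far}, the range $|s|>\sqrt\tau/2$ contributes $O(e^{Cn|u_0|^2-c\tau n})$, which is $O(|e^{h(u_0)}|e^{-c\tau n/2})$. On the remaining range the integrand is $e^{h(u_0+is)}$, by \eqref{e:Xi}. There $h''(u_0+is)=ne^{is}+O(b_n)$, so
\[
h(u_0+is)=h(u_0)+n(e^{is}-1-is)+O(b_ns^2).
\]
We have $\int_{-\pi}^\pi e^{n(e^{is}-1-is)}ds=2\pi\,\pi_n$ and $\int b_ns^2e^{-cns^2}ds=O(b_nn^{-3/2})$. It follows that
\[
g_n(z)=\exp\big(\Psi(z,0)+\psi_1(z)+\psi_2(z)\big),\qquad\psi_1:=h(u_0)-\Psi(z,0),
\]
where $\psi_2$ is analytic and $O(b_n/n)$. Both $\psi_1$ and $\psi_2$ vanish at $1$.

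By Cauchy's estimates, the first three derivatives of $\psi_2$ are $O(b_n(\log n)^3/n)$ on $\Omega(\tau/4)$. This is $O(e^{-\beta\La}I_n)$, since \eqref{e:regime} and \eqref{e:alpha} give $e^{2\beta\La}=O(n^{1/8})$.

Next, $\psi_1=O(b_n^2/n)$ and $\psi_1'(z)=\Psi_z(z,u_0)-\Psi_z(z,0)$. Differentiating the identity $n(e^{u_0}-1)+\Psi_u(z,u_0)=0$ twice shows that $u_0'$ and $u_0''$ are $O(b_n/n)$. So the first three derivatives of $\psi_1$ are also $O(b_n^2/n)$, and this is $O(e^{-\beta\La}I_n)$.
\end{proof}

\section{Proofs of the limit theorems}\label{s:proofs}

\subsection{The component count}

\begin{proof}[Proof of Theorem \ref{t:K}]
Use Case K of Proposition \ref{p:main}. Take $0<\delta<\min(\beta/2,\tau_0/4)$, and write $\eta:=e^{-2\delta\La}$, $m:=m_n$ and $g(z):=\E[z^{\xi_n}]$. We have $m=T'(1)+\psi'(1)\sim I_n$. Hence on $|z|\le3e^{\delta\La}$,
\[
\log g(z)=m(z-1)+\psi_0(z),\qquad\psi_0(1)=\psi_0'(1)=0,\qquad|\psi_0''|\le\eta m .
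\]
This gives (a), and (b) for $k=0$.

Let $1\le k\le e^{\delta\La}m$ and $x:=k/m$, so that $\eta x=o(1)$. As $\psi_0$ is real on the positive axis, there is $\varrho\in[x/2,2x]$ with $\varrho(m+\psi_0'(\varrho))=k$. Then $\varrho/x=1+O(\eta|\varrho-1|)$, and so $|\varrho-1|\le2|x-1|$. Taylor expansion about $\varrho$ gives
\[
\log g(\varrho e^{is})-\log g(\varrho)=k(e^{is}-1)+O(\eta xks^2).
\]
Cauchy's formula on $|z|=\varrho$ now yields
\[
\PP[\xi_n=k]=g(\varrho)\varrho^{-k}\,\PP[Z_k=k]\,(1+O(\eta x)).
\]
Furthermore,
\[
\log(g(\varrho)\varrho^{-k})=k-m-k\log x+k\big(\varrho/x-1-\log(\varrho/x)\big)+\psi_0(\varrho),
\]
and the last two terms are $O(\eta m(x-1)^2)$. Since $\PP[Z_k=k]e^{k-m}x^{-k}=\PP[Z_m=k]$, we obtain (b).

By (b) and Markov's inequality,
\[
\sum_k(\PP[Z_m=k]-\PP[\xi_n=k])^+\le \frac{C\eta}{m}\E[Z_m+(Z_m-m)^2]+e^{-\delta\La},
\]
which gives the total variation bound. The connectivity estimate is (a) at $z=0$, as $m=I_n(1+O(\La^{1-d}))$ by Lemma \ref{l:small}. Finally (a) gives $I_n^{-1}\log\E[e^{t\xi_n}]\to e^t-1$ for all real $t$, and the G\"artner--Ellis theorem gives the LDP.
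\end{proof}

\subsection{Normal approximation}

In this subsection Case R is used with $L=L_1:=L_0+\lceil20\log n/(\alpha\La)\rceil$.

\begin{lemma}\label{l:trunc}
For either input, the following holds with probability $1-O(n^{-20})$. All voids have size at most $L_1$, the largest component has more than $n/4$ vertices, and it is the only unattached component. In particular $R^{(L_1)}$ counts the vertices outside it.
\end{lemma}
\begin{proof}
For Poisson input, a void of size greater than $L_1$ exists with probability at most $|V|\sum_{k>L_1}C^ke^{-8\alpha\La k}\le n^{-30}$. Proposition \ref{p:main} at $z=1+\tau/5$ gives
\[
\PP[R^{(L_1)}\ge n/4]\le\exp(C\tau I_n-c\tau n)\le n^{-30}.
\]
Also $\PP[N\le n/2]\le e^{-cn}$. Outside these events Lemma \ref{l:voids}(c) gives the conclusion. For binomial input use (P1).
\end{proof}

\begin{lemma}\label{l:smooth}
If $\xi_n$ is $R_n$ or $R'_n$, then $\E[e^{it\xi_n}]=O(n^{-19})$ uniformly over $\tau\La/5\le|t|\le\pi$.
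\end{lemma}
\begin{proof}
The range of $t$ is empty unless $\La^{d-1}\le CL_1$. So we may assume $\La^d=O(\log n)$, whence $e^\La=n^{o(1)}$. By Fourier inversion in $s$, it suffices to prove
\begin{equation}\label{e:joint}
\E[e^{itR'_n+isN}]=O(n^{-20}),\qquad|s|\le\pi .
\end{equation}
For $|s|\ge\tau$ this follows from Lemma \ref{l:trunc} and Lemma \ref{l:far} with $\tau'=\tau^2$.

Let $|s|<\tau$, so that $1-\cos(t+s)\ge c\tau^2$. Fix $\Theta(r^{-d})$ disjoint balls $B(x_i,2r)\subset A$. The annuli $B(x_i,2r)\setminus B(x_i,r)$ are empty independently, each with probability $n^{-o(1)}$. Except with probability $O(n^{-20})$, at least $\lceil\sqrt n\rceil$ of them are empty. Let $D$ be the union of the inner balls of the first $\lceil\sqrt n\rceil$ of these.

Given $D$ and the points outside it, $N(D)$ is Poisson with mean $\Theta(\sqrt n\La)$. By Lemma \ref{l:trunc}, the largest component lies outside $D$ except with probability $O(n^{-20})$. In that case $R'_n-N(D)$ equals the corresponding statistic for $\Po_n\setminus D$. So the left side of \eqref{e:joint} has modulus at most $\exp(-c\sqrt n\tau^2)+O(n^{-20})$.
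\end{proof}

\begin{proof}[Proof of Theorem \ref{t:CLT}]
By Lemma \ref{l:trunc} and the Cauchy--Schwarz inequality, replacing $\xi_n$ by $\hat\xi$ changes probabilities, the mean and the variance by $O(n^{-5})$. So we work with $\hat\xi$, and call its mean and variance $m$ and $\sigma^2$. By Proposition \ref{p:main}, these equal $T'(1)$ and $T'(1)+T''(1)$ up to $O(e^{-\beta\La}I_n)$. Lemma \ref{l:small} now gives \eqref{e:mom}.

Assume $I_n\to\infty$. Put $t_n:=\pi$ in Case K, and $t_n:=\min(\pi,\tau\La/5)$ in Case R. By Proposition \ref{p:main} and Lemma \ref{l:small}, the first three derivatives of $\log\E[e^{it\hat\xi}]-I_n(e^{it}-1)$ are $O(\La^{1-d}I_n)$ for $|t|\le t_n$. On this range, therefore,
\[
\log\E[e^{it(\hat\xi-m)}]=-\frac{\sigma^2t^2}2-\frac{i\sigma^2t^3}6+O(\La^{1-d}\sigma^2|t|^3+\sigma^2t^4),
\]
and the real part is $I_n(\cos t-1)+O(\La^{1-d}I_nt^2)\le-c\sigma^2t^2$. Exponentiating,
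\begin{equation}\label{e:cf}
\E[e^{it(\hat\xi-m)}]=e^{-\sigma^2t^2/2}\Big(1-\frac{i\sigma^2t^3}6\Big)+O\big((\La^{1-d}\sigma^2|t|^3+\sigma^2t^4+\sigma^4t^6)e^{-c\sigma^2t^2}\big).
\end{equation}
If $t_n<\pi$, then $\sigma^2=n^{1-o(1)}$ and $t_n\ge c/\log n$. So for $t_n<|t|\le\pi$, both the left side and the main term of \eqref{e:cf} are $O(n^{-19})$, by Lemma \ref{l:smooth}. Fourier inversion now gives \eqref{e:LLT}.

For $k\in\Z$ we have the identity
\[
\PP[\hat\xi\le k]=\frac12-\frac1{2\pi}\int_{-\pi}^\pi\frac{\mathrm{Im}\,\E[e^{it(\hat\xi-k-1/2)}]}{2\sin(t/2)}\,dt .
\]
Insert \eqref{e:cf}, use $1/(2\sin(t/2))=1/t+O(|t|)$, and extend the Gaussian integrals to $\R$. With $x:=(k+\frac12-m)/\sigma$ and $e_n:=\La^{1-d}\sigma^{-1}+\sigma^{-2}$, we obtain
\[
\PP[\hat\xi\le k]=\Phi(x)+\frac{(1-x^2)\varphi(x)}{6\sigma}+O(e_n).
\]
Hence, if $\vartheta\in[0,1)$ is the fractional part of $m+\sigma y$, then uniformly in $y\in\R$,
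\[
\PP[\hat\xi\le m+\sigma y]-\Phi(y)=\frac{\varphi(y)}\sigma\Big(\frac23-\vartheta-\frac{y^2}6\Big)+O(e_n).
\]
The bracket has modulus at most $\frac23e^{y^2/2}$. So the main term has modulus at most $2/(3\sqrt{2\pi}\,\sigma)$. This value is attained up to $O(\sigma^{-3})$ when $\vartheta=0$ and $|y|\le1/\sigma$, which proves \eqref{e:BE}.

By \eqref{e:mom}, the laws $N(0,1)$ and $N(0,\sigma^2/I_n)$ are at Kolmogorov distance $\Theta(\La^{1-d})$. By \eqref{e:BE}, the distance in \eqref{e:BE2} differs from this by $O(I_n^{-1/2})$. It is also at least half the largest atom of $\xi_n$, and so at least $cI_n^{-1/2}$. These facts give \eqref{e:BE2}.
\end{proof}

\subsection{Large deviations for the giant component}

\begin{proof}[Proof of Theorem \ref{t:R}(a)]
Fix $z\in(0,1)$. Since $\xi_n$ is at least the component count minus one, Theorem \ref{t:K} gives $\log\E[z^{\xi_n}]\le(z-1+o(1))I_n$.

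For the converse, let $\mathscr E$ be the event that all voids have size at most $L_0$. On $\mathscr E$ we have $\xi_n\le R^{(L_0)}$, by Lemma \ref{l:voids}(c). The expansion of $z^{R^{(L_0)}}{\bf1}_{\mathscr E}$ is that of Case R with $L=L_0$, with the larger shapes added to $\cG$. Each added shape has $D_\ga=\ga^{+(2q+1)}$, and contributes the factor $-1$ to $\Delta_\Ga$ when it is a void.

As $\tau$ is now a constant, the proof of Lemma \ref{l:weights} still applies. Lemma \ref{l:Psi} holds because the polymers with $\|\Ga\|\le L_0$ are unchanged. Lemma \ref{l:far} holds because $\mathscr E$ depends only on $\cB$. The passage to binomial input used $\Psi(1,u)=0$ only to normalize $\psi$ and to bound $|\Psi|+|\Psi_u|$ by $b_n\tau\La$. That bound now holds as in Case K. For both inputs we conclude that
\[
\log\E[z^{\xi_n}]\ge\log\E[z^{R^{(L_0)}}{\bf1}_{\mathscr E}]=T(z)+o(I_n)=(z-1+o(1))I_n .
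\]

Thus $I_n^{-1}\log\E[z^{\xi_n}]\to z-1$ on $(0,1)$. Markov's inequality with $z=a$ gives the required upper bound. Under the law tilted by $z^{\xi_n}$, Chernoff's bound shows that $\xi_n/I_n\to z$ in probability. For $z<a$ this gives $\log\PP[\xi_n\le aI_n]\ge-(J(z)+o(1))I_n$. Let $z\uparrow a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:R}(b)]
Here $\La=\Theta(\log n)$ by \eqref{e:alpha}, so $L_1$ is bounded. Fix $t>1$ and $\eta>0$, and take $\eps$ from Lemma \ref{l:small}. We use Lemma \ref{l:trunc}, Lemma \ref{l:med} with large $\rho$, and (P2). They show that outside an event of probability $n^{-c}$, all components but the largest are small and lie more than $10r$ apart. Since $I_n=o(\log n)$, this event is superexponentially unlikely at speed $I_n$.

Let $U_v:=t^{|\cC|}$ if $Q_v$ meets a small non-singleton component $\cC$, and $U_v:=0$ otherwise. This variable is determined by the points in $B(v,3r)$. For Poisson input, $\sum_v\E[U_v]=O(\La^{1-d}I_n)=o(1)$.

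Put $k:=\lceil\eta I_n\rceil$. Outside the exceptional event, if $R_n-(K_n-1)\ge k$, then there are at most $k$ sites, more than $6r$ apart, over which the product of the $U_v$ is at least $t^k$. By Markov's inequality, (P2) and independence, this has probability at most $Ct^{-k}\prod_v(1+\E[U_v])\le C't^{-k}$, where the means are for Poisson input. The same applies to $R'_n-(K'_n-1)$. As $t$ is arbitrary, $\xi_n/I_n$ is exponentially equivalent to the component count divided by $I_n$. The LDP follows from Theorem \ref{t:K}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:R}(c)]
Put $\ell_n:=(I_n/\La)^{1-1/d}$ and
\[
s_n:=\La\ell_n=\La^{1/d}I_n^{1-1/d}=nr(I_n/n)^{1-1/d}.
\]
Then $\ell_n\to\infty$, $\ell_n=o(r^{1-d})$ and $s_n=o(I_n)$. Also $s_n/\log n\to\infty$, since by \eqref{e:alpha} either $I_n\ge\sqrt n$ or $\La\ge c\log n$. Fix a small $\eta>0$.

\emph{Lower bound.} If $f_0\le f_1/2$, let $x_0$ be an interior point with $f(x_0)=f_0$. Otherwise let $x_0\in\partial A$ with $f(x_0)=f_1$. Choose $D=B(x_0,t)$ with $n\nu(D)=(a-1+2\eta)I_n$. Then $t\to0$ and $t/r\to\infty$. So the shell $D':=D\setminus B(x_0,t-r)$ satisfies $\nu(D')\sim c_*r\nu(D)^{1-1/d}$.

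Only $O(I_n/\La)$ cells meet $D$, so at most that many components do. By \eqref{e:mom} and Chebyshev's inequality, the following hold with probability tending to one:
\begin{itemize}
\item the number of points in $D$ lies between $(a-1+\eta)I_n$ and $(a-1+3\eta)I_n$;
\item the points outside $D$ number at least $n/2$, and form at least $(1-\eta)I_n+1$ components.
\end{itemize}
Condition on the points outside $D$ and the number inside. On the event just described, $D'$ is empty with probability at least $(1-\nu(D')/\nu(D))^{(a-1+3\eta)I_n}$. If it is empty, then $\xi_n\ge aI_n$, whether the largest component lies inside or outside $D$. Taking logarithms and letting $\eta\downarrow0$ gives the lower bound.

\emph{Upper bound.} By (P1) we may take Poisson input. Fix a large $M'$. Put $L:=\lceil\eta'\ell_n\rceil$, where $\eta'>0$ is small. Then $\tau_L\to0$, and Proposition \ref{p:main} at $z=1+\tau_L/5$ gives
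\[
\PP[R^{(L)}\ge(1+\eta)I_n]\le\exp(-\eta\tau_LI_n/10)\le e^{-M's_n}.
\]
The last step holds for small $\eta'$, since $\tau_LI_n\sim\tau_0(\eta')^{-1/(d-1)}s_n$.

Let $\Ga$ be the family of voids of size greater than $L$. It has at most $C^kn^{k/L}=e^{o(\La)k}$ possible values with $\|\Ga\|=k$, each of probability at most $e^{-8\alpha\La k}$. Hence $\|\Ga\|\le M'\ell_n/\alpha$ except with probability $e^{-M's_n}$.

Discard these two exceptional events. All voids are then tame, and $W:=\bigcup_{\ga\in\Ga}W_\ga$ has $O(I_n/\La)$ sites. The set $\mathcal S:=\Po_n\cap Q_W$ is a union of components. Lemma \ref{l:voids}(c) gives $\xi_n\le R^{(L)}+|\mathcal S|$. So $\xi_n\ge aI_n$ forces $|\mathcal S|\ge(a-1-\eta)I_n$.

Put $\bar\Ga:=\bigcup_{\ga\in\Ga}\bar\ga$, and tile $\R^d$ by cubes of diameter $\eta r$. Let $S$ be the union of $Q_{W\setminus\bar\Ga}$ and the part of $A$ covered by the cubes that meet $\mathcal S\cap Q_{\bar\Ga}$. Then $\mathcal S\subset S$ and $\nu(S)=o(1)$.

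We claim that $S^{(1-\eta)r}\setminus S$ contains no sample point. A sample point within $(1-\eta)r$ of one of the chosen cubes is within $r$ of $\mathcal S$, and so belongs to $\mathcal S$. If it is within $(1-\eta)r$ of $Q_v$ with $v\in W\setminus\bar\Ga$, then its site equals $v$ or is joined to $v$ by an edge outside $F_\Ga$. Its site is therefore in $W$, and again it belongs to $\mathcal S$. This proves the claim.

The set $S$ is determined by $\Ga$, by $F_\Ga$ and by the choice of cubes meeting $Q_{\bar\Ga}$. So it has $e^{o(s_n)}$ possible values. Fix one of them. If $n\nu(S)\le(a-1-2\eta)I_n$, then $S$ contains $(a-1-\eta)I_n$ points or more with probability at most $e^{-cI_n}$, which is negligible. Otherwise, by Lemma \ref{l:sharpiso}, the set $S^{(1-\eta)r}\setminus S$ is empty of points with probability at most
\[
\exp\big(-(c_*-o(1))(1-\eta)(a-1-2\eta)^{1-1/d}s_n\big).
\]
Sum over $S$, and let $M'\to\infty$ and $\eta\downarrow0$.
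\end{proof}

\appendix
\section{Index of notation}

Section \ref{s:intro}: $G(\X,r)$, $\X_n$, $\Po_n$, $K_n$, $R_n$, $K'_n$, $R'_n$, $\lambda$, $\theta_d$, $\mu_n$, $J$.

\noindent Section \ref{s:results}: $\nu$, $f_0$, $f_1$, $f_{\max}$, $\La$, $I_n$, $Z_t$, $m_n$, $\sigma_n$, $c_*$.

\noindent Section \ref{s:prelim}: $S^s$, $V$, $Q_v$, $\alpha$, $H$, $U^{+j}$, $p$, $q$, $\cB$, $F_\ga$, $\bar\ga$, $\|\Ga\|$, $\kappa$, $L_*$, $W_\ga$, $W^*_\ga$, $R_\ga$, $N$, $\pi_n$; also trace, shape, void, tame, attached, polymer.

\noindent Section \ref{s:local}: small component, $I_{n,k}$, $\mathscr M_v$.

\noindent Section \ref{s:gf}: $L_0$, $D_\ga$, $\tau$, $\Omega(\cdot)$, $T$, $\hat\xi$, $R^{(L)}$, $\beta$, $\Delta_\Ga$, $\zeta_\Ga$, $\Psi$, $b_n$.

\begin{thebibliography}{99}
\bibitem{Ale} Alexander, K.S. (1993). Finite clusters in high-density continuous percolation: compression and sphericality. \emph{Probab. Theory Related Fields} {\bf97}, 35--63.
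\bibitem{Cerf} Cerf, R. (2006). \emph{The Wulff Crystal in Ising and Percolation Models}. Springer.
\bibitem{Che} Cherrier, P. (1984). Meilleures constantes dans des in\'egalit\'es relatives aux espaces de Sobolev. \emph{Bull. Sci. Math.} {\bf108}, 225--262.
\bibitem{Dob} Dobrushin, R.L. (1996). Estimates of semi-invariants for the Ising model at low temperatures. \emph{Amer. Math. Soc. Transl. Ser. 2} {\bf177}, 59--81.
\bibitem{Ess} Esseen, C.-G. (1945). Fourier analysis of distribution functions. \emph{Acta Math.} {\bf77}, 1--125.
\bibitem{FMN} F\'eray, V., M\'eliot, P.-L. and Nikeghbali, A. (2016). \emph{Mod-$\phi$ Convergence}. Springer.
\bibitem{Hat} Hatcher, A. (2002). \emph{Algebraic Topology}. Cambridge University Press.
\bibitem{HO} Hirsch, C. and Owada, T. (2026). Large deviation principles for component counts in the dense regime. arXiv:2611.24729.
\bibitem{JS} Jacquet, P. and Szpankowski, W. (1998). Analytical depoissonization and its applications. \emph{Theoret. Comput. Sci.} {\bf201}, 1--62.
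\bibitem{KP} Koteck\'y, R. and Preiss, D. (1986). Cluster expansion for abstract polymer models. \emph{Comm. Math. Phys.} {\bf103}, 491--498.
\bibitem{LP} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\bibitem{LX} Lo, T.Y.Y. and Xia, A. (2023). On the rate of normal approximation for Poisson continuum percolation. arXiv:2302.10654.
\bibitem{Pen03} Penrose, M. (2003). \emph{Random Geometric Graphs}. Oxford University Press.
\bibitem{PP11} Penrose, M.D. and Peres, Y. (2010). Local central limit theorems in stochastic geometry. arXiv:1006.3523.
\bibitem{PP96} Penrose, M.D. and Pisztora, A. (1996). Large deviations for discrete and continuous percolation. \emph{Adv. Appl. Probab.} {\bf28}, 29--52.
\bibitem{PY} Penrose, M.D. and Yang, X. (2025). On the components of random geometric graphs in the dense limit. arXiv:2501.02676.
\bibitem{PYc} Penrose, M.D. and Yang, X. (2025). Fluctuations of the connectivity threshold and largest nearest-neighbour link. \emph{Ann. Appl. Probab.} {\bf35}, 3906--3941.
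\bibitem{PYk} Penrose, M.D. and Yang, X. (2026). On $k$-clusters of high-intensity random geometric graphs. \emph{Stochastic Process. Appl.} {\bf195}, 104882.
\bibitem{Tim} Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} {\bf141}, 475--480.
\end{thebibliography}

\end{document}
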